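# Exact Observations via a Single Conditional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore and Román proved that freely adding deterministic observations to a Markov category gives a partial Markov category, whose normalisations and conditionals can be computed in the base. Their proof maintains a normal form along a structural induction, and conditions again at sequential compositions. We give a proof that conditions only once: we postpone the observations, take a conditional of the process that remains, and substitute the observed values into it. One equation then gives the conditionals, the normal form and the normalisations.

## I. Introduction

Exact conditioning constrains a variable of a stochastic model to take an observed value. It is meant to make sense even when that value has probability zero, as it does for continuous measurements.

Consider an unknown quantity with prior $\mathcal N(0,1)$. An experimenter measures it twice, with independent standard Gaussian errors, and reads first $a$ and then $b$. What should she believe? She may update after each reading, passing to $\mathcal N(a/2,1/2)$ and then to $\mathcal N((a+b)/3,1/3)$. She may also write down the joint distribution of the quantity and the readings, condition it on both readings at once, and only then substitute $a$ and $b$.

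Di Lavore and Román [DLR23] describe such experiments as *constrained processes*: morphisms built from those of a Markov category and from formal observations. Their main result is that every constrained process has a normalisation and conditionals in the original Markov category. Their proof follows the experimenter's first strategy. This suggests a question.

> *How many conditionals does it take to solve a process with observations?*

The second strategy shows that one is enough, and it gives a simpler proof. The idea is easiest to read for finite distributions. Suppose that a channel $k$ has an extra output $w$, which is tested by the indicator function $e$ of a value $z$. Split $k$ into a marginal $h$ and a conditional $c$. Then

$$\sum_w e(w)\,k(w,a,b\mid x)\;=\;\Big(\sum_w e(w)\,h(w,a\mid x)\Big)\cdot c(b\mid z,a,x).$$

The right-hand side is again a marginal times a conditional, and this conditional contains no test. We will see that this calculation needs nothing but the axiom for observations.

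### A. Contributions

We prove both parts of the main result of [DLR23], its Theorems V.3 and V.4, as Theorems III.4 and III.3 below. The proof has two steps. Lemma III.1 postpones observations, using only the laws of symmetric monoidal categories. Lemma III.2 substitutes an observed value into a conditional. We assume no earlier result apart from coherence for monoidal categories.

The argument also shows that the same conditional serves all observed values (Remark III.5), and that the base may be any partial Markov category (Corollary III.6).

### B. Related work

*Partial Markov categories.* We work with Markov categories [CJ19, Fri20] and their partial counterpart [DLR23]. The proof in [DLR23] has two stages. First, it carries the normal form (6) below through a structural induction. A composite of two normal forms is not in normal form, so this case requires a conditional and a rearrangement of the diagram. Second, it conditions the resulting normalisation, and appeals to a separate proposition that transfers conditionals from a normalisation to the original process. The later treatment with Sobociński also composes normal forms [DLRS25, Figure 29 and Theorem 5.3]. These are the proofs known to us. Ours never composes normal forms and does not need the transfer proposition.

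*Exact conditioning.* The closest ideas are due to Stein and Staton [SS21, SS24]. A morphism of their category $\mathbf{Obs}(\mathbb C)$ is, by definition, a channel followed by an observation. They solve inference problems by evaluating a conditional at the observed value, and they prove a substitution law in a quotient $\mathbf{Cond}(\mathbb C)$ by contextual equivalence. Both of our lemmas owe their idea to that work. Our contribution is to derive the theorem of Di Lavore and Román from them directly in the free category, by conditioning jointly on the observed wires and the given output. This needs neither supports nor contextual equivalence.

*Free monoidal constructions.* Collecting freely added generators at the boundary of a diagram is a familiar technique. It appears, dually, in the monoidal indeterminates of Hermida and Tennent [HT12].

## II. Preliminaries

This section recalls the definitions of [DLR23] that the theorem involves. We write composition in diagrammatic order, $f;g$, and the symmetry as $\sigma$. We suppress associators and unitors by coherence [ML71].

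### A. Conditionals and normalisations

**Definition II.1.** A *copy-discard category* is a symmetric monoidal category with a cocommutative comonoid $\nu_X\colon X\to X\otimes X$, $\varepsilon_X\colon X\to I$ on each object. These comonoids are *uniform*: $\nu_I=\varepsilon_I=\mathrm{id}_I$, $\varepsilon_{X\otimes Y}=\varepsilon_X\otimes\varepsilon_Y$, and

$$\nu_{X\otimes Y}=(\nu_X\otimes\nu_Y);(\mathrm{id}_X\otimes\sigma_{X,Y}\otimes\mathrm{id}_Y).$$

A morphism $f\colon X\to Y$ is

- *deterministic* if $f;\nu_Y=\nu_X;(f\otimes f)$;
- *total* if $f;\varepsilon_Y=\varepsilon_X$;
- *quasi-total* if $f=\nu_X;(f\otimes(f;\varepsilon_Y))$.

Total morphisms are quasi-total, by counitality. Tensors of deterministic morphisms are deterministic, by uniformity.

**Definition II.2.** For $m\colon X\to A$ and $c\colon A\otimes X\to B$, let

$$m\triangleleft c\;:=\;\nu_X;(m\otimes\mathrm{id}_X);(\nu_A\otimes\mathrm{id}_X);(\mathrm{id}_A\otimes c).$$

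When $f=m\triangleleft c$, we call $m$ a *marginal* and $c$ a *conditional* of $f\colon X\to A\otimes B$. A copy-discard category is a *partial Markov category* if each such $f$ has a quasi-total conditional. It is a *Markov category* if, in addition, all of its morphisms are total.

As in [DLR23], then, Markov categories have conditionals by definition.

**Definition II.3.** A *normalisation* of $f\colon X\to Y$ is a quasi-total $g\colon X\to Y$ with $f=\nu_X;(g\otimes(f;\varepsilon_Y))$.

### B. Constrained processes

**Definition II.4.** Let $\mathbb C$ be a copy-discard category. The symmetric monoidal category $\mathsf{exact}(\mathbb C)$ of *constrained processes* extends $\mathbb C$ freely with a generator $y^\circ\colon Y\to I$ for each deterministic state $y\colon I\to Y$ of $\mathbb C$, subject to the axiom

$$\nu_Y;(y^\circ\otimes\mathrm{id}_Y)\;=\;y^\circ;y. \tag{1}$$

The axiom says that a variable, once observed to be $y$, may be replaced by $y$. We call a constrained process a *base morphism* if it comes from $\mathbb C$. Every equation of $\mathbb C$ still holds in $\mathsf{exact}(\mathbb C)$. In particular, $\mathsf{exact}(\mathbb C)$ is a copy-discard category, and morphisms that are total in $\mathbb C$ remain total.

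**Remark II.5** (Several observations). The normal form of [DLR23] displays a single observation. In its base case and its tensor case, the proof there reads any number of observations as one, through the identifications

$$(\mathrm{id}_I)^\circ=\mathrm{id}_I,\qquad (y\otimes y')^\circ=y^\circ\otimes y'^\circ. \tag{2}$$

Our proofs use only (1), so they hold whether or not (2) is imposed. We keep track of a tensor of observations $z_1^\circ\otimes\dots\otimes z_n^\circ$, which under (2) is the single observation $(z_1\otimes\dots\otimes z_n)^\circ$.

Some such reading is necessary. Let $\mathbb C$ have one object and one morphism. Without (2), counting observations defines a monoidal functor $\mathsf{exact}(\mathbb C)\to(\mathbb N,+)$, so the identity cannot be written with exactly one observation.

## III. Conditioning once

We first move every observation to the outputs of a process. We then show that observing an output amounts to evaluating a conditional. Both lemmas hold over any copy-discard category $\mathbb C$.

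### A. Postponing observations

**Lemma III.1.** *Every constrained process $f\colon X\to Y$ can be written as*

$$f\;=\;k;(z_1^\circ\otimes\mathrm{id});\cdots;(z_n^\circ\otimes\mathrm{id}), \tag{3}$$

*with $n\ge 0$, deterministic states $z_i\colon I\to W_i$ of $\mathbb C$, and a base morphism $k\colon X\to W_1\otimes\dots\otimes W_n\otimes Y$.*

*Proof.* Since $u\otimes v=(u\otimes\mathrm{id});(\mathrm{id}\otimes v)$, the process $f$ is a sequential composite of generators tensored with identities. Such a factor is either a base morphism or of the form $\mathrm{id}\otimes y^\circ\otimes\mathrm{id}$, and the latter equals $(\sigma\otimes\mathrm{id});(y^\circ\otimes\mathrm{id})$ by naturality of the symmetry. So $f$ is a composite of base morphisms and factors $y^\circ\otimes\mathrm{id}$. For a base morphism $b$, interchange gives

$$(y^\circ\otimes\mathrm{id});b\;=\;(\mathrm{id}\otimes b);(y^\circ\otimes\mathrm{id}),$$

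and $\mathrm{id}\otimes b$ is again a base morphism. Use this equation to move each base morphism, from first to last, in front of all the observations. The base morphisms then compose to $k$. ∎

Given (3), we abbreviate

$$W:=W_1\otimes\dots\otimes W_n,\qquad z:=z_1\otimes\dots\otimes z_n,\qquad e:=z_1^\circ\otimes\dots\otimes z_n^\circ .$$

For $n=0$, these are $W=I$ and $z=e=\mathrm{id}_I$.

### B. Substituting observations

**Lemma III.2.** *Let $y\colon I\to Y$ be a deterministic state of $\mathbb C$. For all constrained processes $m\colon X\to Y\otimes A$ and $c\colon Y\otimes A\otimes X\to B$,*

$$(m\triangleleft c);(y^\circ\otimes\mathrm{id}_{A\otimes B})\;=\;\big(m;(y^\circ\otimes\mathrm{id}_A)\big)\triangleleft\big((y\otimes\mathrm{id}_{A\otimes X});c\big).$$

*Proof.* Let $t:=\nu_{Y\otimes A};(y^\circ\otimes\mathrm{id}_{A\otimes Y\otimes A})$. By the definition of $\triangleleft$ and interchange, the left-hand side is

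$$\nu_X;(m\otimes\mathrm{id}_X);(t\otimes\mathrm{id}_X);(\mathrm{id}_A\otimes c). \tag{4}$$

We compute $t$.

$$\begin{aligned}
t&\overset{(i)}{=}\big((\nu_Y;(y^\circ\otimes\mathrm{id}_Y))\otimes\nu_A\big);(\sigma_{Y,A}\otimes\mathrm{id}_A)\\
&\overset{(ii)}{=}\big((y^\circ;y)\otimes\nu_A\big);(\sigma_{Y,A}\otimes\mathrm{id}_A)\\
&\overset{(iii)}{=}(y^\circ\otimes\mathrm{id}_A);\nu_A;(\mathrm{id}_A\otimes y\otimes\mathrm{id}_A).
\end{aligned}$$

Step *(i)* is uniformity, step *(ii)* is axiom (1), and step *(iii)* is naturality of the symmetry. Substitute the last line into (4), and group its first factor with $m$ and its last factor with $c$. This gives the right-hand side. ∎

### C. Conditionals and normal forms

**Theorem III.3.** *Let $\mathbb C$ be a Markov category and $f\colon X\to A\otimes B$ a constrained process, written as in (3). Split $k=h\triangleleft c$ in $\mathbb C$, with $h\colon X\to W\otimes A$ and $c\colon W\otimes A\otimes X\to B$. Then*

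$$f\;=\;\big(h;(e\otimes\mathrm{id}_A)\big)\triangleleft\big((z\otimes\mathrm{id}_{A\otimes X});c\big). \tag{5}$$

*Thus $f$ has a total conditional, computed by taking one conditional in $\mathbb C$. In particular, $\mathsf{exact}(\mathbb C)$ is a partial Markov category.*

*Proof.* We have $f=(h\triangleleft c);(z_1^\circ\otimes\mathrm{id});\cdots;(z_n^\circ\otimes\mathrm{id})$. Apply Lemma III.2 to each observation in turn. The $i$-th application postcomposes the marginal with $z_i^\circ\otimes\mathrm{id}$ and precomposes the conditional with $z_i\otimes\mathrm{id}$. By interchange, these factors accumulate to $e\otimes\mathrm{id}_A$ and $z\otimes\mathrm{id}_{A\otimes X}$, which proves (5). The conditional in (5) is a base morphism, so it is total, and hence quasi-total. ∎

The normal form is the case in which there is no output to condition on.

**Theorem III.4.** *Let $\mathbb C$ be a Markov category. Every constrained process $f\colon X\to B$ can be written as*

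$$f\;=\;\nu_X;\big(g\otimes(h;e)\big), \tag{6}$$

*where $g\colon X\to B$ and $h\colon X\to W$ are total base morphisms, and $e$ is the tensor of observations associated with a total deterministic state $z\colon I\to W$. Under (2), $e=z^\circ$. The morphism $g$ is a normalisation of $f$, and it is computed by taking one conditional in $\mathbb C$.*

*Proof.* Take $A=I$ in Theorem III.3 and put $g:=(z\otimes\mathrm{id}_X);c$. Since $\nu_I=\mathrm{id}_I$, equation (5) reads $f=\nu_X;((h;e)\otimes g)$, which is (6) by cocommutativity. The morphisms $g$, $h$ and $z$ come from $\mathbb C$, so they are total, and $z$ is a tensor of deterministic states.

Discarding the output of (6) gives $f;\varepsilon_B=h;e$, by totality of $g$ and counitality. Therefore $f=\nu_X;(g\otimes(f;\varepsilon_B))$, and $g$ is a normalisation of $f$. ∎

### D. Two consequences

The main result is now proved. We record two further facts that can be read from the argument.

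**Remark III.5** (Changing the evidence). The construction of $k$ in Lemma III.1 uses the types of the observations but not their values. If we change these values in an expression for $f$, we may keep the same $k$, $h$ and $c$. Only $z$ and $e$ change in (5) and (6). In the introductory example, $k$ is the joint distribution of the two readings and the unknown quantity, and $c(a,b)=\mathcal N((a+b)/3,1/3)$ serves every pair of readings.

**Corollary III.6.** *If $\mathbb C$ is a partial Markov category, then so is $\mathsf{exact}(\mathbb C)$, and its conditionals can be chosen to be base morphisms.*

*Proof.* The derivation of (5) did not use totality, so we may repeat it with a quasi-total conditional $c$ of $k$. The morphism $d:=z\otimes\mathrm{id}_{A\otimes X}$ is deterministic. Hence

$$d;c\;=\;d;\nu;\big(c\otimes(c;\varepsilon)\big)\;=\;\nu;\big((d;c)\otimes(d;c;\varepsilon)\big),$$

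and the conditional $d;c$ in (5) is quasi-total. ∎

## IV. Conclusions and further work

We have derived the conditionals, normal forms and normalisations of constrained processes from the single equation (5). The proof keeps apart two tasks that the inductive proof interleaves. Rearranging a process needs no probability, and conditioning the rearranged process needs no further analysis of its structure.

### A. Further work

Different choices of $k$ and $c$ may give different normal forms for the same process. It would be useful to characterise when two normal forms are equal in $\mathsf{exact}(\mathbb C)$, and to compare this relation with the contextual equivalence of Stein and Staton.
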